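# First-Order Collapse of a Stiff Self-Avoiding Polymer Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the self-avoiding walk on the $d$-dimensional hypercubic lattice with a weight $e^{\omega}$ for each nearest-neighbor contact and a weight $\sigma$ for each corner. We prove that for stiff chains ($\sigma\to0$) the reduced free energy is $\max\{\kappa_d\sigma,(d-1)\omega\}+o(\sigma)$. The number of contacts per monomer therefore passes from nearly zero to nearly its maximum in a window of vanishing relative width. The Bethe approximation gives $\kappa_d=2d-2$. The true constant is strictly smaller, and $3.92\le\kappa_3<3.99$. We then consider a stiff ring on the cubic lattice and spread an arbitrarily small fraction of the attraction over a large but finite range. For this model we prove that the collapse is a first order transition at finite stiffness. To our knowledge, this is the first proof of a singular free energy for a lattice polymer with a pair attraction of finite range and no geometric restriction other than self-avoidance.

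---

A polymer in a poor solvent is commonly described by a self-avoiding walk (SAW) whose monomers attract each other [1,2]. On cooling, the chain is expected to collapse at a temperature where its free energy is singular. The numerical evidence is abundant, but the existence of the singularity is an open problem [3]. It has been proved for partially directed [4] and prudent [5] walks. Most recently, den Hollander and Pétrélis [6] treated a partially directed walk in three dimensions, whose collapse is first order in part of the phase diagram. For unrestricted walks, Hammond and Helmuth [7] have controlled the regime of weak attraction.

Bending rigidity is believed to change the nature of the collapse. Flory [8] argued that a dense semi-flexible chain freezes into a bundle of straight segments. A sufficiently stiff isolated chain should reach this solid directly from the coil, by a discontinuous transition. This picture has so far rested on closure approximations and simulations.

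In this paper we have two aims. The first is to find the exact asymptotic phase diagram of the nearest-neighbor model at large stiffness. The second is to prove that, once a weak tail of finite range is added to the attraction, the transition is first order at finite values of all parameters.

Let $\gamma$ be an $N$-step SAW from the origin of $\mathbb Z^d$, with $n$ corners and $m$ contacts. A contact is a pair of neighboring monomers that are not consecutive along the chain. Let $t$ be the temperature and $x$ the energy of a corner, both in units of the contact energy. With $\omega=1/t$ and $\sigma=e^{-x/t}$,

$$Z_N=\sum_\gamma\sigma^{n}e^{\omega m},\qquad f(\omega,\sigma)=\limsup_{N\to\infty}\frac1N\ln Z_N .\tag{1}$$

Mean-field theory for this model [9] places a disordered globule between coil and solid for every $x$. Monte Carlo simulations [10,11] indicate instead that the globule disappears at large $x$. Bastolla and Grassberger [10] fitted the freezing temperature by $x^{0.65}$ and conjectured that it diverges. Lise, Maritan and Pelizzola [12] obtained the direct transition in the Bethe approximation, for $x>8.8$ in $d=3$. In that approximation $f=\ln[1+(2d-2)\sigma]$ in the coil and $f=(d-1)\omega$ in the solid. Later work has used larger clusters [13] and further simulations [14].

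To state our results, consider broken lines of $k$ axis-parallel segments, with consecutive segments perpendicular. Give the segments independent exponential lengths of mean one. Let $a_k$ be the probability of self-avoidance, summed over the $2d(2d-2)^{k-1}$ sequences of directions. Since $a_{k+l}\le a_ka_l$, we may define

$$\kappa_d=\lim_{k\to\infty}a_k^{1/k}.\tag{2}$$

**(I)** *For every $d\ge2$, as $\sigma\to0$ and uniformly in $\omega\ge0$,*

$$f(\omega,\sigma)=\max\{\kappa_d\,\sigma,\ (d-1)\,\omega\}+o(\sigma).\tag{3}$$

*The same holds with $\liminf$ in (1). Moreover $d-1\le\kappa_d<2d-2$ and $3.92\le\kappa_3<3.99$.*

Put $\omega_*=\kappa_d\sigma/(d-1)$, fix $\epsilon>0$, and let $N\to\infty$ and then $\sigma\to0$. By convexity of $\ln Z_N$, the contact density $\langle m\rangle/N$ tends to $0$ for $\omega\le(1-\epsilon)\omega_*$, and to its maximum $d-1$ for $\omega\ge(1+\epsilon)\omega_*$. The whole collapse thus takes place at

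$$\frac xt=W\!\left(\frac{\kappa_d\,x}{d-1}\right)+o(1),\qquad x\to\infty,\tag{4}$$

where $W(y)e^{W(y)}=y$. In particular the collapse temperature diverges as $x/\ln x$.

For the second result let $d=3$ and let $\gamma$ be a ring (a self-avoiding polygon), counted up to translation. Distances are measured in the maximum norm throughout. Let $m_R$ be the number of pairs of monomers within distance $R$, and $\nu=(2R+1)^3-1$. Define $f_R$ as in (1), with $m$ replaced by

$$M=(1-\alpha)\,m+4\alpha\,m_R/\nu .\tag{5}$$

A compact ring has $M\simeq2N$, and the tail carries a fraction $\alpha$ of this energy.

**(II)** *Fix $0<\alpha\le1$ and $0<\epsilon<1$. If $\sigma$ is small enough and $R\ge R_0(\sigma)$, there is an $\omega_c$ with $|\omega_c/\omega_*-1|<\epsilon$ at which the one-sided derivatives satisfy*

$$\partial_\omega^-f_R\le\epsilon,\qquad \partial_\omega^+f_R\ge2-\epsilon.\tag{6}$$

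*Likewise, for every large $x$ and all sufficiently large $R$, the free energy has a kink as a function of $t$, at a point where $|x/t-W(\kappa_3x/2)|<\epsilon$.*

We begin with the simpler case $\omega=0$. Below, $\kappa=\kappa_d$, and $C,c$ are positive constants that may change from line to line. Let $G_k(y)$ be the sum of $\sigma^ke^{-y\sigma N}$ over SAWs of any length $N$ with $k$ straight segments, and let $G=\sum_{k\ge1}G_k$. The abscissa of convergence of $G$ is $\phi=f(0,\sigma)/\sigma\le2d-2$. We need a version of the Hammersley–Welsh bound [15] that is uniform in $\sigma$:

$$G(\phi+\epsilon)\le e^{C/\epsilon},\qquad0<\epsilon\le1 .\tag{7}$$

Call the first coordinate the height. A bridge of span $a$ is a walk that stays at heights in $(0,a]$ after its start and ends at height $a$. Let $b_a(y)$ be the contribution of these bridges to $G$. Let $u_a(y)$ be the sum of $\sigma^ne^{-y\sigma N}$ over those whose last step is upward.

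Bridges of the latter kind concatenate injectively and without new corners. Hence $u_a(y)\le1$ for $y>\phi$, and so also for $y=\phi$. They therefore contribute at most $\sigma$ to $b_a(\phi)$. Any other bridge can be prolonged straight up to a height $L>a$. This adds one corner, and is injective even as $a$ varies. Therefore $\sum_{L-1/\sigma\le a<L}b_a(\phi)\le1+e^{\phi}$ for every $L$. As $N\ge a$, it follows that $\sum_ab_a(\phi+\epsilon)\le C/\epsilon$.

A walk that stays at positive heights splits, at its successive last extremal points, into bridges of strictly decreasing spans. All the cuts are at corners, so these walks have total weight at most $\prod_a(1+b_a)\le e^{C/\epsilon}$. A general walk is cut at its last lowest point. The second part stays at positive heights. So does the reversed first part, once we prefix an upward segment of arbitrary length (a single step, if it already starts upward). The prefixes have total weight at least $c$, which proves (7).

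As $\sigma\to0$, $G_k(y)$ is a Riemann sum converging to $a_ky^{-k}$. If $y>\kappa$, then $G_k(y)\le1/2$ for some $k$ and all small $\sigma$. Since $G_{k+l}\le G_kG_l$, the sum $G(y)$ stays bounded, and $\phi\le y$. Conversely, if $y>\liminf\phi$, then (7) bounds $a_ky^{-k}$ uniformly in $k$, so $y\ge\kappa$. Thus, for small $\sigma$,

$$f(0,\sigma)=\kappa\sigma+o(\sigma),\qquad G(\kappa+\epsilon)\le C(\epsilon).\tag{8}$$

We next estimate $\kappa$. Put $p=2d-2$. Directed lines give $\kappa\ge d-1$. Of the $p^4$ ways to add four segments, $p^2$ wind around a rectangle, and these cross themselves with probability $1/4$. Hence $\kappa^4\le p^4-p^2/4$, which gives $\kappa<p$ and $\kappa_3<3.99$. The Bethe value is not attained because planar loops keep a finite probability however long the segments are.

For the lower bound, note that two non-consecutive segments meet with positive probability only if they are the first and last of $2j+2$ consecutive coplanar segments, $j\ge1$. They then meet under two independent conditions, one for each axis of the plane. Averaged over orientations, each has probability $\frac12\langle e^{-|s_j|}\rangle=\binom{2j}{j}2^{-2j-1}$, where $s_j$ is a sum of $j$ exponential variables with random signs. Summing over directions, with $a_0=2d/p$ and $a_k=0$ for $k<0$,

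$$a_{k+1}\ge p\,a_k-\sum_{j\ge1}c_j\,a_{k-2j-1},\qquad c_j=\frac{p^2}{4^{j+1}}\binom{2j}{j}^2.\tag{9}$$

By induction, as in [16], $a_{k+1}\ge ya_k$ for all $k$ whenever $y+\sum_jc_jy^{-2j-1}\le p$. Take $p=4$ and $y=3.92$. The first two terms of the sum are below $0.0665$ and $0.0098$, and the ratio of consecutive terms is below $4/y^2<0.261$. The sum is therefore below $0.08$, and $\kappa_3\ge3.92$.

We now turn to the case $\omega>0$. The point is that segments which run close to each other carry almost no entropy. Cut the walk into $K=\lceil N/\Lambda\rceil$ *pieces* of $\Lambda=\lceil\sigma^{-9/8}\rceil$ steps (the last may be shorter). A *rod* is a maximal straight portion of a piece, so there are at most $n+K$ rods. Fix $r\ge3$. A rod is *bound* if another parallel rod comes within distance $r$ of it, and *free* otherwise. Let $F$ be the total length of the free rods.

Dropping self-avoidance gives $\sum_\gamma(e\sigma)^n\le2d\,e^{2de\sigma N}$, and hence

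$$\sum_{\gamma:\ n\ge k}\sigma^n\le2d\,e^{2de\sigma N-k}.\tag{10}$$

We claim that for any fixed $r,\epsilon,A$, if $\sigma$ is small and $N$ is large,

$$\sum_{\gamma:\ \text{at least }\epsilon\sigma N\text{ bound rods}}\sigma^n\le e^{-A\sigma N}.\tag{11}$$

In the proof, constants may depend on $r,\epsilon,A$. By (10) we may assume that there are at most $C\sigma N$ rods. We reveal the walk in a random order, a device familiar from entropy counting [17]. The pieces are permuted uniformly at random, and a fair coin decides whether all of them are traced forwards or backwards. A bound rod is *late* if a parallel rod within distance $r$ was traced before it. An order and its reverse are equally likely. So, with probability at least $1/2$, at least half of the bound rods are late.

Let $h=\lceil\sigma^{-7/8}\rceil$. Suppose the tracing arrives at an interior site $v$ of a piece. A direction $\mathbf e$ perpendicular to the last step is an *opening* if (a) the sites $v+\mathbf e,\dots,v+h\mathbf e$ have not been visited, and (b) the segment from $v$ to $v+\Lambda\mathbf e$ comes within distance $r$ of an earlier rod parallel to $\mathbf e$. The site $v$ is *special* if it has an opening, or if it is at most $h$ steps from the start of the current rod. This depends only on what has already been traced.

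Consider a late rod that is neither first nor last in its piece. If it is longer than $h$, it starts with a turn at a special site. Otherwise it ends with one. Since $K\ll\sigma N$, with probability at least $1/2$ there are at least $\epsilon\sigma N/5$ turns at special sites.

Special sites are nevertheless rare, for every fixed $\gamma$. At most $C\sigma^{1/8}N$ sites lie within $h$ steps of the start of a rod. At most $C\sigma^{1/8}N$ sites belong to pieces with more than $\sigma^{-1/4}$ rods. To count the remaining openings, divide every lattice line into intervals of $h$ sites. By (b), an opening $\mathbf e$ can occur only in one of $C\sigma N\Lambda/h\le C\sigma^{3/4}N$ intervals parallel to $\mathbf e$, which are determined by $\gamma$.

In such an interval, rank the pieces by how far their interior sites reach in the direction $\mathbf e$. By (a), the piece of rank $k$ can have the opening $\mathbf e$ there only if it is traced before the $k-1$ pieces that reach farther. This has probability $1/k$. Each of the pieces still to be counted arrives perpendicularly at the interval at most $\sigma^{-1/4}$ times. The mean number of remaining openings is thus at most $C\sigma^{1/2}(1+\ln h)N$.

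By Markov's inequality, at least a quarter of all orders give both at most $C\sigma^{1/8}N$ special sites and at least $k=\lceil\epsilon\sigma N/5\rceil$ turns at them. Up to a factor $4$, it suffices to bound the weight of such walks for a fixed order.

Fix also the endpoints of the pieces, in one of at most $(2\Lambda+1)^{dK}$ ways. Generate each piece from its starting point as a random walk that takes each perpendicular direction with probability $\sigma/(1+p\sigma)$ and otherwise goes straight. Then $\sigma^n$ is at most $(2d)^Ke^{p\sigma N}$ times the probability of $\gamma$. The probability of $k$ turns among the first $C\sigma^{1/8}N$ special sites is at most

$$\binom{\lceil C\sigma^{1/8}N\rceil}{k}(p\sigma)^k\le(C\sigma^{1/8})^{\epsilon\sigma N/5}.$$

All the other factors together are at most $e^{C\sigma N}$, and (11) follows.

The consequence we need is that, for fixed $r$,

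$$\limsup_{N\to\infty}\frac1N\ln\sum_\gamma\sigma^ne^{-\kappa\sigma F}\le o(\sigma).\tag{12}$$

By (11), only walks with fewer than $\epsilon\sigma N$ bound rods matter. Cut such a walk at the ends of all pieces and all bound rods. This gives at most $3\epsilon\sigma N$ parts, each of which is a bound rod or consists of free rods. Give every rod a factor $\sigma$ and every step a further factor $e^{-\epsilon'\sigma}$. By (8), the sum over one part is at most $C'=G(\kappa+\epsilon')+2d/\epsilon'$, which is bounded as $\sigma\to0$. The total is at most $N\sigma^{-K}e^{\epsilon'\sigma N}C'^{\,3\epsilon\sigma N}$. Taking $\epsilon'$, then $\epsilon$, then $\sigma$ small proves (12).

Free rods make few contacts:

$$m\le(d-1)(N-F)+C(N/r+n+K),\tag{13}$$

with $C$ depending only on $d$. Indeed, the endpoints of rods take part in at most $C(n+K)$ contacts. An interior site of a bound rod has at most $2d-2$ contacts, so the contacts among such sites are covered by the first term. Every other contact joins the interior of a free rod to that of a perpendicular rod, and two such rods touch at most once. Parallel free rods are more than $r$ apart, so a rod of length $l$ is touched by at most $C(1+l/r)$ free rods.

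Now set $\omega=\omega_*$. By (10) we may assume $n\le\sqrt\sigma N$. Then (12) and (13) give $f(\omega_*,\sigma)\le\kappa\sigma+C\sigma/r+o(\sigma)$, where $r$ is arbitrary. This is the upper bound in (3) at $\omega_*$. It extends to smaller $\omega$ by monotonicity, and to larger $\omega$ because $m\le(d-1)N+d$. The lower bound follows from (8) and from a single walk that fills a cube with parallel lines. This completes the proof of (I).

We turn to (II), and from now on $d=3$. The strategy is a contour argument on the scale $R$, as for particle systems with Kac potentials [18,19]. Here, however, we have neither a cluster expansion nor reflection positivity, and every configuration must be a single ring. The last difficulty is met by the following fact. A *path system* is a finite collection of disjoint self-avoiding paths.

*There is an absolute constant $L_0$ with this property. If all the ends of a path system lie in a finite connected set $\Sigma$, then some ring coincides with the path system at all sites farther than $L_0$ from $\Sigma$.* We call this operation *healing* along $\Sigma$.

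The basic move acts in a lattice plane. Let $A_i=(i,k-1-i)$, $0\le i<k$, be a diagonal row of $k\ge3$ sites, and suppose the triangle between it and the axes is empty. Let $B_i=(i,k-2-i)$ be the next row. For $q=0$ or $q=1$, the sites $A_q,A_{q+1}$ are not the two ends of one path. Prolong each end $A_i$ to $B_i$ if $i\le q$, and to $B_{i-1}$ if $i>q$. At most two paths are joined and no loop is formed. Repeat until only the row $(0,1),(1,0)$ is left, and prolong an end at $(0,1)$ to $(0,0)$. The triangle has reduced all ends on its hypotenuse to at most two, at $(0,0)$ and $(1,0)$.

Let $j$ be a large even constant. Let $O$ be the octahedron formed by the simplex $\xi_1,\xi_2,\xi_3\ge0$, $\xi_1+\xi_2+\xi_3\le3j-1$, and its images under the reflections $\xi_i\to-1-\xi_i$. Delete all bonds with both endpoints in $O$. The interior of $O$ is now empty, and all ends in $O$ lie on its faces. We remove them in three stages, the first two being repeated under the reflections and the cyclic permutations of the axes.

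(i) The simplex is the disjoint union of the cube $[0,j-1]^3$, the region $\xi_2\ge j>\xi_3$, and the two cyclic images of this region. The slices of the region at fixed $\xi_3$ are triangles whose hypotenuses lie on the face and have more than $j$ sites. The basic move leaves ends only at the sites $(\xi_1,j,\xi_3)$ with $\xi_1\in\{0,1\}$ and $0\le\xi_3<j$.

(ii) Split each of these two lines into two halves. Each half borders an empty square of side $j/2$ in its plane $\xi_1=\text{const}$, with $j/2\le\xi_2<j$. Prolong its ends straight to the diagonal of the square and apply the basic move again.

(iii) The squares form six plates of thickness four in the central cube of side $2j$, which is otherwise empty. Only $192$ possible positions of ends remain, whatever $j$ is. They form clusters of at most $16$ sites on the inner rims of the plates, and each cluster faces an empty half-ball of radius proportional to $j$. For large $j$ we can therefore fan out $192$ disjoint lattice paths from these positions and lead them, from outside, to the hypotenuse of a triangle with vertex at the origin. Prolong the ends along these paths and apply the basic move once more.

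The outcome is a path system with at most two ends in $O$, at the origin and a neighbor of it. No end has been created outside $O$. Now order $\Sigma$ so that every site but the last has a later neighbor, and perform the operation around each site in turn. Leftover ends always lie in a later octahedron. Finally a single path with adjacent ends remains, and we close it. If nothing remains, we insert a unit square. This proves the healing property.

It is convenient to rewrite the energy in terms of exposed surface. Let $E_1$ be $1/4$ of the number of occupied–empty nearest-neighbor pairs, and $E_R$ be $1/\nu$ of the number of occupied–empty pairs within distance $R$. The *exposure* is $E=(1-\alpha)E_1+\alpha E_R$. For a ring, $0\le E\le N$ and $M=2(N-E)$. Put $\beta=2\omega$ and $g(\beta)=f_R-\beta$. Then $g$ is the growth rate of $P_N=\sum_\gamma\sigma^ne^{-\beta E}$, and it is convex with slopes in $[-1,0]$.

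The usual concatenation of two rings by exchange of two parallel bonds [1,2] does not increase $E$ and changes $n$ by at most $4$. So $P_NP_{N'}\le C\sigma^{-4}P_{N+N'}$, the limit defining $g$ exists along even $N$, and

$$\sum_{|\gamma|=N}w(\gamma)\le C\sigma^{-4},\qquad w=\sigma^ne^{-g(\beta)N-\beta E}.\tag{14}$$

Define $F$ for a ring by opening it at its lexicographically first bond. For $R\ge r$,

$$E_1,\ E_R\ \ge\ F-C(N/r+n+K).\tag{15}$$

For $E_1=N-m/2$ this is (13). For $E_R$ it holds because each monomer has at most $C\nu/r^2$ sites of free rods within distance $R$.

By (10), (12) and (15), $g(\kappa\sigma)\le o(\sigma)$ as $\sigma\to0$ and $R\to\infty$. Healing a cube of parallel lines shows that $g\ge0$. Also $g(0)=f(0,\sigma)$, because unfolding a walk into a bridge and building a ring from two bridges ([1], Secs. 3.1 and 3.2) change $n$ by a bounded amount. Hence, in the same joint limit,

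$$g(\beta)=\max\{\kappa\sigma-\beta,\,0\}+o(\sigma).\tag{16}$$

Let $\bar E(\beta)=-\partial^+g(\beta)$. We choose a small $\delta$, then $r$ large, then $\sigma$ small, and finally $R$ large. From here on $C$ and $c$ are absolute constants. We shall show that $\bar E$ has a forbidden interval: for $|\beta-\kappa\sigma|\le\alpha\delta\sigma$,

$$\bar E(\beta)>\delta\quad\Longrightarrow\quad\bar E(\beta)\ge1-C\delta.\tag{17}$$

Assume then that $\bar E(\beta)>\delta$. For some $0<\lambda\le\sigma$ we have $g(\beta+\lambda)\le g(\beta)-\lambda\delta$. The bound (14) therefore holds also for the weight $w'=w\,e^{\lambda(\delta N-E)}$.

Divide the lattice into cubic *blocks* of side $\ell=\lfloor R/2\rfloor$, and consider rings with $N>\ell^3$. Two blocks are adjacent if they touch, even at a corner. Sites in equal or adjacent blocks always interact, and interacting sites are at most three blocks apart. All errors will be measured in the unit

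$$\Delta=\alpha\delta^2\sigma\ell^3,$$

which is as large as we wish. Healing along the surfaces of a connected set of $s$ blocks, thickened by one site, affects at most $C\ell^2s$ sites. The change in $\ln w$ or $\ln w'$, and the logarithm of the number of preimages, are then together at most $C\ell^2s\ln(1/\sigma)\le\Delta s$.

The *trace* of a ring on a set of blocks lists the occupied bonds at each of its sites. On a single block,

$$\sum_{\text{traces}}\sigma^n\le e^{\Delta}.\tag{18}$$

To see this, heal the trace along the surface of the block. The resulting ring has $N\le2\ell^3$ and $F\le C\ell^3/r^2$. By (12), the logarithm of the sum is at most $[o(\sigma)+C\sigma/r^2]\ell^3+O(\ell^2)$, which is below $\Delta/2$ for our choice of parameters.

We use three standard geometric facts. First, if $S$ is a connected set of blocks, then in each component of its complement the blocks adjacent to $S$ form a connected set [20]. Second, $S$ and the blocks it encloses number at most $|S|^{3/2}$, by the Loomis–Whitney inequality. Third, any $k$ blocks of a finite set $U$ can be connected to the complement of $U$ by chains of total length at most

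$$C\,|U|^{1/3}k^{2/3}.\tag{19}$$

Indeed, cubes of radius $C(|U|/k)^{1/3}$ around the $k$ blocks cannot all be disjoint and contained in $U$. So one block is within twice this radius of another block or of the complement. Connect it, remove it from the list, and repeat.

A block is *dilute* if its occupied fraction is at most $\delta$, *dense* if it is at least $1-\delta$, and *mixed* otherwise. It is labeled *gas* if all blocks within distance three are dilute, *solid* if they are all dense, and *bad* otherwise. Gas and solid blocks are never within distance three of each other. A *contour* is a connected component of the bad blocks.

Put $\theta=\delta^{2/3}$. Take the lexicographically first bad block $b$. Let $S\ni b$ be a maximal connected set in which at least a fraction $\theta$ of the blocks are bad, chosen by a translation-covariant rule. By maximality, if $A$ is nonempty and disjoint from $S$, and $S\cup A$ is connected, then

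$$\#\{\text{bad blocks of }A\}<\theta|A|.\tag{20}$$

In particular no bad block outside $S$ is adjacent to it. Each component of the complement thus borders $S$ entirely with gas or entirely with solid. Let $V$ be the union of the components of the second kind. We call $D=S\cup V$ a *droplet*. The blocks preceding $b$ are gas and are joined to infinity by rays of gas, so neither they nor the infinite component belong to $V$.

Relabel all of $D$ as gas and repeat, until no bad block is left. A later set $S'$ cannot meet or touch $S$, by (20) with $A=S'\setminus S$. It therefore lies in a gas-bordered component for $S$. In turn $D$, which contains $b$, lies in a gas-bordered component for $S'$. So different droplets do not touch, and every block outside the droplets is gas.

The interior of a droplet is almost entirely solid:

$$\#\{\text{non-solid blocks of }V\}\le C\delta^2|V|.\tag{21}$$

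Suppose that $V$ contains $k$ contours of size between $s$ and $2s$. Connect them to $S$ by (19) and apply (20). This gives $ks\le C\theta|V|^{1/3}k^{2/3}$, that is, $k\le C\theta^3|V|s^{-3}$. By the first geometric fact, each cluster of gas in $V$ is enclosed by a contour in $V$. By the second, each of our $k$ contours accounts for at most $(2s)^{3/2}$ non-solid blocks. Summing over $s=1,2,4,\dots$ gives (21).

The central step is a bound on the weight of this interior. For a trace $X$ on $V$, let $E_V(X)$ be its exposure when all sites outside $V$ are regarded as occupied. Define $w_V$ and $w_V'$ like $w$ and $w'$, using $E_V$ and the monomers and corners in $V$. We claim that

$$\sum_Xw_V(X)\le e^{C\Delta|S|-\lambda|V|},\tag{22}$$

where $X$ runs over the traces of rings that have $(S,V)$ as a droplet. We may assume that $V$ is nonempty.

Since $\beta\ge3\sigma$ and $g\ge0$, (18) shows that the traces with $E_V\ge\alpha\delta^2\ell^3|V|$ contribute at most $e^{-2\Delta|V|}$. A vacancy in a dense block adds at least $c\alpha$ to $E_V$. By (21), each remaining trace thus has at most $C\delta^2\ell^3|V|$ vacancies, and it satisfies $w_V'\ge e^{\lambda|V|}w_V$. Let $Y$ be the total $w_V'$-weight of the remaining traces. It suffices to prove $\ln Y\le C\Delta|S|$. We do so by assembling many copies of the interior into one large ring, to which (14) applies.

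The construction combines Matheron's dead leaves covering [21] with the argument behind Shearer's inequality [22]. Draw $X$ with probability $w'_V(X)/Y$, so that $\ln Y=H(X)+\langle\ln w_V'\rangle$, where $H$ is the entropy. Put an independent copy of $X$ on every translate $V+z$ in the block lattice. Give these *leaves* independent uniform heights. Each block of a large cube $Q$ displays the highest leaf covering it, and its position in that leaf is uniform on $V$.

The mean numbers of monomers and corners in this patchwork are exactly $|Q|/|V|$ times those of $X$. For the entropy, order the blocks of $V$, and let $H_q$ be the entropy of the trace on block $q$ given the earlier blocks. The trace on any $U\subset V$ has entropy at least $\sum_{q\in U}H_q$. So the entropy of the patchwork, given the heights, is on average at least $|Q|H(X)/|V|$.

For the exposure, let $\eta$ denote occupation numbers. A pair of sites $u,v$ displayed by the same leaf contributes as it does in $E_V$. For a pair displayed by different leaves we use $|\eta_u-\eta_v|\le(1-\eta_u)+(1-\eta_v)$. Consider the term $1-\eta_u$. Let $q$ be the position of the block of $u$ in its leaf, and let the block of $v$ be displaced from it by $s$. If $q+s\notin V$, this term is present in $E_V$. If $q+s\in V$, the probability that the position is $q$ and the leaves differ is

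$$\frac1{|V|}-\frac1{|V\cup(V+s)|}\le\frac{C|S|}{|V|^2}.$$

With the bound on vacancies, the mean exposure is at most

$$\frac{|Q|}{|V|}\Big[\langle E_V\rangle+C(\alpha\delta^2\ell^3+\ell^2)|S|\Big]+o(|Q|),$$

where the term $\ell^2$ accounts for $E_1$.

It remains to heal the patchwork. Call $b$ a *seam* block of the leaf $V+z$ if $b\in S+z$ and no higher leaf covers $b$. A given block is a seam block of some leaf with probability at most $|S|/|V|$. If two adjacent blocks display different leaves, one of them is a seam block of the higher leaf.

Take a connected component of seam blocks that does not reach the boundary of $Q$, and the highest leaf $V+z$ with a seam block in it. The component contains all of $S+z$. Otherwise, moving along $S+z$, we would reach a first block covered by a higher leaf, and the previous block would be a seam block of that leaf. The mean number of such components is therefore at most $|Q|/|V|$. By (19) and Jensen's inequality, they can be connected to the boundary of $Q$ using on average $C|Q||V|^{-2/3}\le C|Q||S|/|V|$ further blocks.

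Delete the bonds between different leaves and those leaving $Q$. What remains is a path system, because a trace on $V$ contains no loop (its ring also visits $S$). Heal it along the surfaces of the seam blocks, the connecting blocks and the boundary blocks of $Q$. For given heights this yields a random ring $\Gamma$ near $Q$. The Gibbs inequality and (14) give $H(\Gamma)+\langle\ln w'(\Gamma)\rangle\le O(\ln|Q|)$. Averaging over the heights and collecting the estimates,

$$\frac{|Q|}{|V|}\big(\ln Y-C\Delta|S|\big)\le o(|Q|).$$

Letting $|Q|\to\infty$ proves (22).

We can now remove droplets. Choose any family of the droplets of a ring $\gamma$. Empty each in turn and heal along the surfaces of its set $S$. Droplets do not touch, so these operations do not interfere. They produce a ring $\gamma'$ which passes within one block of each chosen $S$. Every bad block has at least $\delta\ell^3$ monomers within three blocks of it. Thus $\sum|S|\le CN/(\theta\delta\ell^3)$, and $\gamma'$ has length at most $2N$.

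Let $E_0$ be the exposure after emptying and before healing. Then

$$E(\gamma)\ge E_0+\sum_D\Big[E_V+\alpha(c\,\delta\theta-C\delta^2)\ell^3|S|-C\ell^2|S|\Big].\tag{23}$$

To check this, note first that $V$ does not interact with the outside of $D$, since a gas block and a solid block lie between them. If $u\notin D$ interacts with $v\in S$, both are within three blocks of a gas block, so both blocks are dilute. The bound $|\eta_u-\eta_v|\ge\eta_u-\eta_u\eta_v$ reproduces the corresponding term of $E_0$, with a total error $C(\alpha\delta^2\ell^3+\ell^2)|S|$. Pairs between $V$ and $S$ are treated in the same way, with vacancies in place of monomers.

The gain in (23) comes from pairs inside $S$. Each bad block has, within distance three and in its own contour, either a mixed block or a dense block adjacent to a dilute one. That contour lies in $S$, and in either case the contribution to $E$ is at least $c\alpha\delta\ell^3$. There are at least $\theta|S|$ bad blocks, and each contribution is counted a bounded number of times.

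Multiplied by $\beta$, the gain is at least $c\delta^{-1/3}\Delta|S|$. The errors in (23), the healing, the sum (18) over the traces on $S$, and the surface term in (22) cost at most $C\Delta|S|$ altogether. For small $\delta$, and for a given family and a given $\gamma'$, we obtain

$$\sum_{\gamma\to\gamma'}w(\gamma)\le w(\gamma')\prod_De^{-\Delta|S|-\lambda|V|}.\tag{24}$$

Let $T$ be the total number of blocks in the droplets of $\gamma$. Expand $e^{\lambda T}$ as the sum over families of $\prod_D(e^{\lambda|D|}-1)$, and use $e^{\lambda|D|}-1\le\lambda|S|^{3/2}e^{\lambda|S|+\lambda|V|}$. There are at most $C^s$ pairs $(S,V)$ with $|S|=s$ passing within one block of a given site. Counting rings up to translations of the block lattice, (24) and (14) give

$$\sum_{|\gamma|=N}w(\gamma)e^{\lambda T}\le\sum_{|\gamma'|\le2N}w(\gamma')\exp\!\big(2\lambda e^{-\Delta/2}N\big)\le C\sigma^{-4}\ell^3N\exp\!\big(2\lambda e^{-\Delta/2}N\big).\tag{25}$$

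For large $\ell$ we have $2e^{-\Delta/2}<\delta\ell^{-3}$. Rings with $T\ell^3\ge\delta N$ thus have a total weight exponentially small in $N$. In the other rings, all but $\delta N$ monomers lie in gas blocks, so $E_R\ge(1-C\delta)N$.

By (10), we may also discard rings with $n>\sqrt\sigma N$. Among the rest, suppose that $F\le E_R-\delta N$. Then (15) for $E_1$, together with $|\beta-\kappa\sigma|\le\alpha\delta\sigma$ and $\kappa>3$, gives $\beta E\ge\kappa\sigma F+\alpha\delta\sigma N$. By (12), these rings too have exponentially small weight. All remaining rings have $F\ge(1-C\delta)N$, and hence $E\ge(1-C\delta)N$ by (15). Consequently $g(\beta+s)\le g(\beta)-s(1-C\delta)$ for small $s>0$, which proves (17).

By (16) and convexity, $\bar E$ is close to $1$ at the lower end of the window $|\beta-\kappa\sigma|\le\alpha\delta\sigma$ and close to $0$ at the upper end. It is monotone and avoids the interval $(\delta,1-C\delta)$, so it jumps across that interval. Since $\partial_\omega^+ f_R=2(1-\bar E)$, this is (6).

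Finally, fix a large $x$ and vary $t$. Across the window $\sigma$ changes by less than a factor $2$. The sum in (18) is monotone in $\sigma$, so one threshold $R_0$ serves throughout. Some $t_c$ is a limit of points on both sides of the forbidden interval. At $t_c$, the convex function $f_R$ of $(\ln\sigma,\omega)$ has two subgradients $(\bar n,\bar M)$, one with $\bar M\le C\delta$ and one with $\bar M\ge2-2\delta$. Applying (16) with $\sigma$ and $\omega$ multiplied by a common factor near $1$ gives $\bar n+\omega\bar M=f_R+o(\sigma)$ for every subgradient. So the larger $\bar M$ comes with the smaller $\bar n$. The energy per monomer $x\bar n-\bar M$ therefore jumps by at least $2-C\delta$. This completes the proof of (II).

In summary, we have determined the free energy of the semi-flexible interacting SAW to leading order at large stiffness, in every dimension. The result confirms the direct passage from coil to compact state found in [10–12], and gives its asymptotic location. It also shows that the Bethe constant is too large, though by at most $2\%$ in three dimensions. For rings with an arbitrarily weak tail of finite range, the passage is a true first order transition, in which the attractive energy jumps across almost its whole range.

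Several questions remain open. For purely nearest-neighbor attraction we have proved that the collapse is asymptotically sharp, but not that $f$ is singular at finite $x$. We have not established long-range orientational order, located the triple point, or excluded a globule of very low density on the coil side. The healing and covering constructions do not use the smallness of $\sigma$, and may be useful in other problems where a global connectivity constraint obstructs contour methods.

---

[1] N. Madras and G. Slade, *The Self-Avoiding Walk* (Birkhäuser, Boston, 1993).

[2] M. C. Tesi, E. J. Janse van Rensburg, E. Orlandini and S. G. Whittington, J. Phys. A **29**, 2451 (1996).

[3] For a recent statement of the problem, see *Mixing, segregation, and collapse transitions of interacting copolymer rings*, arXiv:2512.24303.

[4] R. Brak, A. J. Guttmann and S. G. Whittington, J. Phys. A **25**, 2437 (1992); G. B. Nguyen and N. Pétrélis, arXiv:1211.0925.

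[5] N. Pétrélis and N. Torri, Ann. Inst. Henri Poincaré D **5**, 387 (2018).

[6] F. den Hollander and N. Pétrélis, arXiv:2612.32509.

[7] A. Hammond and T. Helmuth, Probab. Theory Relat. Fields **175**, 677 (2019).

[8] P. J. Flory, Proc. R. Soc. London A **234**, 60 (1956).

[9] S. Doniach, T. Garel and H. Orland, J. Chem. Phys. **105**, 1601 (1996).

[10] U. Bastolla and P. Grassberger, J. Stat. Phys. **89**, 1061 (1997).

[11] J. P. K. Doye, R. P. Sear and D. Frenkel, J. Chem. Phys. **108**, 2134 (1998).

[12] S. Lise, A. Maritan and A. Pelizzola, Phys. Rev. E **58**, R5241 (1998), arXiv:cond-mat/9809210.

[13] M. Pretti, Phys. Rev. E **66**, 061802 (2002).

[14] J. Krawczyk, A. L. Owczarek and T. Prellberg, arXiv:0807.1395; Y. Zhu, H. Diamant and D. Andelman, arXiv:2601.09908.

[15] J. M. Hammersley and D. J. A. Welsh, Quart. J. Math. **13**, 108 (1962).

[16] M. Rosenfeld, Electron. J. Combin. **27**, P3.43 (2020).

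[17] J. Radhakrishnan, J. Combin. Theory A **77**, 161 (1997).

[18] J. L. Lebowitz, A. Mazel and E. Presutti, J. Stat. Phys. **94**, 955 (1999).

[19] Q. He, I. Jauslin, J. Lebowitz and R. Peled, arXiv:2510.24825.

[20] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[21] G. Matheron, *Random Sets and Integral Geometry* (Wiley, New York, 1975).

[22] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, J. Combin. Theory A **43**, 23 (1986).
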